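\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Mountain pass solutions of a free boundary problem]
{A short route to mountain pass solutions of a two-phase free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jerison and Perera constructed a Lipschitz mountain pass solution of a free
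boundary problem from plasma physics and proved partial regularity of its free
boundary. We give a simpler proof of their theorems. The Lipschitz bound follows
from a classical maximum principle, with no monotonicity formula. Nondegeneracy
and regularity follow from the fact that the Nehari constraint costs only a
second order error, so that blow-up limits are minimizers. The same fact shows
that the free boundary is smooth in dimensions $3$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$, and an exponent $p>2$,
with $p<2N/(N-2)$ if $N\ge3$. On $H_0^1(\Omega)$, normed by
$\|v\|=\|\nabla v\|_{L^2}$, consider
\[
J(v)=\int_\Omega\Big[\frac12|\nabla v|^2+\chi_{\{v>1\}}-\frac1p(v-1)_+^p\Big]dx .
\]
In the plasma model, a critical point $u$ describes a plasma occupying
$\{u>1\}$, with free boundary $F=\partial\{u>1\}$. The Euler--Lagrange equations
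are
\begin{equation}\label{interior}
-\Delta u=(u-1)_+^{p-1}\quad\text{in }\Omega\setminus F
\end{equation}
and $\alpha^2-\beta^2=2$ on $F$, where $\alpha$ and $\beta$ are the limits of
$|\nabla u|$ from inside and outside the plasma. A weak form of the second
condition is
\begin{equation}\label{variational}
\int_\Omega\Big[\Big(\frac12|\nabla u|^2+\chi_{\{u>1\}}-\frac1p(u-1)_+^p\Big)
\divg\Phi-\nabla u\,(D\Phi)\cdot\nabla u\Big]dx=0
\end{equation}
for all $\Phi\in C_0^1(\Omega,\R^N)$.

Although $J$ is discontinuous, Jerison and Perera \cite{JP} found a solution of
mountain pass type and analyzed its free boundary. Perera \cite{Pe} extended
their method to other nonlinearities. Both papers take the Lipschitz bound from
a theorem of Caffarelli, Jerison, and Kenig \cite{CJK}, which rests on an almost
monotonicity formula. (A recent local estimate of this kind \cite{NST} avoids
monotonicity formulas by means of a long compactness argument.) They then prove
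nondegeneracy and density estimates with separately designed competitors, and
obtain the free boundary condition from the singular perturbation theory of
Lederman and Wolanski \cite{LW}. Our purpose is to prove the three theorems of
\cite{JP} without these tools.

\begin{definition}[Hofer \cite{Ho}]
A function $u\in H_0^1(\Omega)$ is a \emph{mountain pass point} of $J$ if, in
each neighborhood of $u$, the set where $J<J(u)$ is nonempty and fails to be
path connected.
\end{definition}

Write $v^+=(v-1)_+$ and $v^-=\min(v,1)$, and put
\[
A(v)=\int_\Omega|\nabla v^+|^2dx,\qquad I(v)=\int_\Omega (v^+)^p\,dx,\qquad
\M=\{v\in H_0^1(\Omega):A(v)=I(v)>0\}.
\]
Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to H_0^1(\Omega)$ with
$\gamma(0)=0$ and $J(\gamma(1))<0$, and let
\[
c^*=\inf_{\gamma\in\Gamma}\ \sup_{0\le t\le1}J(\gamma(t)).
\]
The main theorem is the following.

\begin{theorem}\label{T1}
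\emph{a)} The level $c^*$ is positive.

\emph{b)} There is a mountain pass point $u\in\M$ of $J$ with
$J(u)=c^*=\min_\M J$.

\emph{c)} This $u$ is Lipschitz on $\overline\Omega$ and satisfies
\eqref{interior} and \eqref{variational}.
\end{theorem}

The other two theorems concern the free boundary of this solution. By a
\emph{two-plane solution} we mean a function
\[
U(y)=\alpha\,(y\cdot\nu)_+-\beta\,(y\cdot\nu)_-,\qquad
|\nu|=1,\quad\alpha>0,\quad\beta\ge0,\quad\alpha^2-\beta^2=2,
\]
where $t_\pm=\max(\pm t,0)$. Set $d(x)=\dist(x,\{u\le1\})$.

\begin{theorem}\label{T2}
There are $c,r_0>0$ such that $u(x)\ge1+c\,d(x)$ whenever $0<d(x)\le r_0$.
If $x_0\in F$ lies on the boundary of a ball $B$ contained in $\{u>1\}$ or in
$\{u\le1\}$, then
\begin{equation}\label{expansion}
u(x)=1+U(x-x_0)+o(|x-x_0|),\qquad x\to x_0,
\end{equation}
for a two-plane solution $U$. Its direction $\nu$ is the inner normal of $B$ at
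$x_0$ in the first case and the outer normal in the second.
\end{theorem}

\begin{theorem}\label{T3}
The set $F$ has finite $(N-1)$-dimensional Hausdorff measure. It is a $C^\infty$
hypersurface outside a closed set $\Sigma$, which is empty if $N=2$, finite if
$N=3$, and of Hausdorff dimension at most $N-3$ if $N\geq 3$. On
$F\setminus\Sigma$ the condition $\alpha^2-\beta^2=2$ holds classically, and $u$
is $C^\infty$ up to $F\setminus\Sigma$ from outside the plasma. From inside, it
is $C^\infty$ if $p$ is an integer, and of H\"older class $C^{p+1}$ otherwise.
\end{theorem}

In \cite{JP} the function is said to be smooth on both sides. For noninteger $p$
this has to be read as above, because $u-1$ vanishes to exactly first order and
$\Delta u=-(u-1)^{p-1}$ in the plasma.

Our proof also makes the classification of minimizing cones available, with the
following consequence.

\begin{corollary}\label{C}
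The set $\Sigma$ is empty if $N\le4$, and has Hausdorff dimension at most $N-5$
if $N\ge5$.
\end{corollary}

In particular, the singular three-dimensional example conjectured in \cite{JP}
cannot be the solution of Theorem \ref{T1}.

There are two simplifications. First, the regularized equations
$\Delta v=G_\eps'(v)$ are autonomous, so $\frac12|\nabla v|^2-G_\eps(v)$ obeys a
maximum principle. The resulting gradient bound involves $G_\eps$ but none of
its derivatives, and is therefore uniform in $\eps$. This is the $P$-function
method of Payne \cite{Pa} (see Sperb \cite{Sp} and Modica \cite{Mo}). Kriventsov
and Weiss \cite{KW} use a related Bernstein estimate in a one-phase min-max
problem. Second, after $u$ is changed in a ball of radius $r$, returning to $\M$
costs only $O(r^{2N})$. Thus $u$ behaves like an almost minimizer (compare
\cite{DT}), and its blow-up limits minimize the Alt--Caffarelli--Friedman
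functional \cite{ACF}. A similar linearization under blow-up occurs in
\cite{DKV}. From \cite{JP} we keep the regularization, the curves
$s\mapsto v^-+sv^+$, and the comparison of energy levels.

Sections \ref{s:nehari}--\ref{s:limit} prove Theorem \ref{T1}, using only the
mountain pass theorem and standard elliptic estimates. Section \ref{s:nondeg}
treats blow-up limits and nondegeneracy, Section \ref{s:fbc} completes Theorem
\ref{T2}, and Section \ref{s:reg} and the appendix prove Theorem \ref{T3}. The
one result of free boundary theory quoted in these proofs is that flat free
boundaries are $C^{1,\gamma}$ (Proposition \ref{flat}); such a result is needed
in \cite{JP} as well. Corollary \ref{C} uses in addition a theorem of Jerison
and Savin \cite{JS}.

\section{Paths and the Nehari manifold}\label{s:nehari}

The maps $v\mapsto v^\pm$ are continuous on $H_0^1(\Omega)$, and hence so are
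$A$ and $I$. For $s>0$,
\begin{equation}\label{fiber}
J(v^-+sv^+)=\frac12\|v^-\|^2+|\{v>1\}|+\frac{s^2}2A(v)-\frac{s^p}pI(v).
\end{equation}
If $v^+\ne0$, this function of $s$ has a strict global maximum at
$s_v=(A(v)/I(v))^{1/(p-2)}$, and $v^-+s_vv^+\in\M$.

\begin{lemma}\label{nehari}
We have $0<c^*=\inf_\M J<\infty$, and any minimizer of $J$ on $\M$ is a mountain
pass point.
\end{lemma}

\begin{proof}
By the Sobolev inequality $I\le CA^{p/2}$, so there is $a_0>0$ such that
$0<A\le I$ implies $A\ge a_0$. By \eqref{fiber}, $J\ge(\frac12-\frac1p)a_0$ on
$\M$.

Every $\gamma\in\Gamma$ meets $\M$. Indeed, $J(\gamma(1))<0$ forces $A<I$ at
$\gamma(1)$. Let $t_0$ be the infimum of the times at which $A<I$. At
$\gamma(t_0)$ we have $a_0\le A\le I$. Hence $t_0>0$, and continuity from the
left gives $A=I$ there. It follows that $c^*\ge\inf_\M J$.

Conversely, given $v\in\M$, follow the segment from $0$ to $v^-$ and then the ray
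$v^-+sv^+$ until $J<0$. This is a path in $\Gamma$ on which $J<J(v)$ except at
$v$ itself. Thus $c^*\le J(v)$.

Finally, suppose that $J(v)=c^*$. Every neighborhood of $v$ contains two points
of this path, one before $v$ and one after. If they could be joined inside
$\{J<c^*\}$, we would obtain a path in $\Gamma$ that misses $\M$, which is
impossible.
\end{proof}

\section{Uniform bounds for approximate solutions}\label{s:approx}

Choose a smooth nondecreasing function $\B$ equal to $0$ on $(-\infty,0]$ and to
$1$ on $[1,\infty)$. For $0<\eps\le1$ let
\[
G_\eps(t)=\B\Big(\frac{t-1}\eps\Big)-\frac1p(t-1)_+^p,\qquad
J_\eps(v)=\int_\Omega\Big[\frac12|\nabla v|^2+G_\eps(v)\Big]dx\le J(v).
\]
This is a $C^1$ functional of the standard subcritical superlinear type. We have
$J_\eps(v)\ge\frac12\|v\|^2-C\|v\|^p$. Since $pG_\eps(t)-tG_\eps'(t)$ is bounded
below,
\[
pJ_\eps(v)-J_\eps'(v)v\ge\Big(\frac p2-1\Big)\|v\|^2-C_\eps .
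\]
So Palais--Smale sequences are bounded, and they have convergent subsequences
because $H_0^1(\Omega)$ embeds compactly in $L^p(\Omega)$. Take
$\gamma\in\Gamma$ with $J\le c^*+\eps$ along $\gamma$. The mountain pass theorem
\cite{AR}, applied to the paths from $0$ to $\gamma(1)$, gives
$u_\eps\in H_0^1(\Omega)$ with
\begin{equation}\label{approx}
\Delta u_\eps=G_\eps'(u_\eps),\qquad 0<J_\eps(u_\eps)\le c^*+\eps .
\end{equation}
As $p>2$, the function $G_\eps''$ is locally H\"older continuous, and the usual
subcritical bootstrap gives $u_\eps\in C^3(\overline\Omega)$. Also $u_\eps\ge0$,
since $u_\eps$ is harmonic where it is less than $1$.

The Lipschitz bound will come from the following form of Payne's maximum
principle.

\begin{lemma}\label{payne}
If $G\in C^2(\R)$ and $v\in C^3(\Omega)\cap C^1(\overline\Omega)$ solves
$\Delta v=G'(v)$, then
\[
\max_{\overline\Omega}|\nabla v|^2\le\max_{\partial\Omega}|\nabla v|^2
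+2\osc_{\overline\Omega}G(v).
\]
\end{lemma}

\begin{proof}
Let $P=\frac12|\nabla v|^2-G(v)$. Then
\[
\nabla P=D^2v\,\nabla v-G'(v)\nabla v,\qquad \Delta P=|D^2v|^2-G'(v)^2 .
\]
The first identity gives
\[
|D^2v|^2|\nabla v|^2\ge|\nabla P+G'(v)\nabla v|^2
\ge2G'(v)\nabla v\cdot\nabla P+G'(v)^2|\nabla v|^2,
\]
and so
\[
\Delta P\ge\frac{2G'(v)}{|\nabla v|^2}\,\nabla v\cdot\nabla P
\qquad\text{where }\nabla v\ne0 .
\]
On $\partial\Omega$ and at the critical points of $v$, we have
$P\le m:=\frac12\max_{\partial\Omega}|\nabla v|^2-\min G(v)$. If $m'>m$, the
closure of $\{P>m'\}$ is therefore a compact subset of
$\Omega\cap\{\nabla v\ne0\}$. The coefficients above are bounded there, so the
weak maximum principle shows that $\{P>m'\}$ is empty. Hence $P\le m$.
\end{proof}

\begin{lemma}\label{bounds}
There are $L,\kappa>0$ independent of $\eps$ such that $|\nabla u_\eps|\le L$ and
$\max u_\eps\ge1+\kappa$.
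\end{lemma}

\begin{proof}
Put $f=u_\eps^+$ and $M=\max f$. Testing \eqref{approx} with $(f-\eps)_+$ gives
\[
\|u_\eps\|^2\ge\int_\Omega f^{p-1}(f-\eps)_+\,dx\ge\int_\Omega (f^p-f^{p-1})\,dx .
\]
Thus
$c^*+1\ge J_\eps(u_\eps)\ge(\frac12-\frac1p)\int f^p-\frac12\int f^{p-1}$, and
$\int f^p\le C$.

Subcriticality says that $N/2<p/(p-2)$. Fix $q$ between these two numbers with
$(p-1)q\ge p$. Since $-\Delta u_\eps\le f^{p-1}$ and $q>N/2$, the global maximum
estimate \cite[Theorem 8.16]{GT} gives
\[
M\le C\|f^{p-1}\|_{L^q}\le CM^{p-1-p/q}\Big(\int_\Omega f^p\,dx\Big)^{1/q}.
\]
The exponent of $M$ on the right is less than $1$, so $M\le C$.

Let $-\Delta\varphi=1$ in $\Omega$ with $\varphi=0$ on $\partial\Omega$. By
comparison,
\[
0\le u_\eps\le M^{p-1}\varphi .
\]
Since $u_\eps\ne0$, this shows that $M>0$, and then that
$1<\max u_\eps\le M^{p-1}\max\varphi$. So $M\ge\kappa$. It also shows that
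$|\nabla u_\eps|\le M^{p-1}|\nabla\varphi|$ on $\partial\Omega$. Finally
$\osc G_\eps(u_\eps)\le1+M^p/p$, and Lemma \ref{payne} applies.
\end{proof}

\section{The limit of the approximate solutions}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{T1}]
Extend $u_\eps$ by zero to $\R^N$. By Lemma \ref{bounds}, a sequence
$u_j=u_{\eps_j}$, $\eps_j\to0$, converges uniformly and weakly in
$H_0^1(\Omega)$ to an $L$-Lipschitz function $u$ with $\max u>1$. Passing to the
limit in \eqref{approx}, we find that
\begin{equation}\label{mu}
\mu:=\Delta u+(u-1)_+^{p-1}\ge0\quad\text{in }\Omega
\end{equation}
as a distribution. Moreover $\mu=0$ in $\{u\ne1\}$, because on each compact
subset of this set $\B'((u_j-1)/\eps_j)=0$ for large $j$. In the interior of
$\{u\le1\}$, $u$ is subharmonic by \eqref{mu}. On each component of that
interior, either $u\equiv1$ or $u<1$, and in both cases $u$ is harmonic. This
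proves \eqref{interior}.

Testing \eqref{interior} with $(u-1-\tau)_+$ and letting $\tau\downarrow0$ shows
that $u\in\M$. Let $b_j=\B((u_j-1)/\eps_j)$. Then $0\le b_j\le1$ and $b_j\to1$ on
$\{u>1\}$, so
\begin{equation}\label{lsc}
\|u\|^2\le\liminf\|u_j\|^2,\qquad |\{u>1\}|\le\liminf\int_\Omega b_j\,dx .
\end{equation}
Together with $I(u_j)\to I(u)$, \eqref{approx}, and Lemma \ref{nehari}, this
gives
\[
J(u)\le\liminf J_{\eps_j}(u_j)\le\limsup J_{\eps_j}(u_j)\le c^*=\inf_\M J\le J(u).
\]
Equality holds throughout, and Lemma \ref{nehari} yields (a) and (b).

Since the energies converge, both sequences in \eqref{lsc} converge to their
lower bounds. Hence $\nabla u_j\to\nabla u$ in $L^2$ and
$b_j\to\chi_{\{u>1\}}$ in $L^1$. Multiplying \eqref{approx} by
$\Phi\cdot\nabla u_j$ and integrating by parts, we get
\[
\int_\Omega\Big[\Big(\frac12|\nabla u_j|^2+G_{\eps_j}(u_j)\Big)\divg\Phi
-\nabla u_j\,(D\Phi)\cdot\nabla u_j\Big]dx=0 .
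\]
The limit of this identity is \eqref{variational}.
\end{proof}

\section{Blow-up limits and nondegeneracy}\label{s:nondeg}

From now on $w=u-1$. For any function $V$ we write
\[
V_{x,r}(y)=\frac{V(x+ry)}r,\qquad
E(V,B)=\int_B\Big[\frac12|\nabla V|^2+\chi_{\{V>0\}}\Big]dy .
\]
The functions $w_{x,r}$ are $L$-Lipschitz, and away from their free boundaries
they solve
\begin{equation}\label{scaled}
-\Delta w_{x,r}=r^p(w_{x,r})_+^{p-1}.
\end{equation}
The next lemma is the only place where the Nehari constraint enters the
regularity theory.

\begin{lemma}\label{almost}
Given $K,R>0$, there are $C,r_1>0$ with the following property. Let $w(x)\ge0$,
$r\le r_1$, and $V-w_{x,r}\in H_0^1(B_R)$. If $|w_{x,r}|,|V|\le K$ in $B_R$ and
$\int_{B_R}|\nabla V|^2\le K$, then
\[
E(w_{x,r},B_R)\le E(V,B_R)+Cr^2 .
\]
\end{lemma}

\begin{proof}
The set $\{w\ge0\}$ is compact in $\Omega$, so $B_{Rr}(x)\subset\Omega$ for
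small $r$. Let $v=1+rV((\cdot-x)/r)$ in this ball and $v=u$ elsewhere. Then
$A(v)=A(u)+O(r^N)$, $I(v)=I(u)+O(r^{N+p})$, and
\[
J(v)-J(u)=r^N\big[E(V,B_R)-E(w_{x,r},B_R)\big]+O(r^{N+p}).
\]
Since $A(u)=I(u)>0$, we have $s_v=1+O(r^N)$. The $s$-derivative of \eqref{fiber}
vanishes at $s_v$, so Taylor's formula and the minimality of $u$ on $\M$ give
\[
J(v)=J(v^-+s_vv^+)+O(r^{2N})\ge J(u)-Cr^{2N}.
\]
Divide by $r^N$ and recall that $N,p\ge2$.
\end{proof}

A Lipschitz function $W$ on $\R^N$ is a \emph{global minimizer} if
$E(W,B_R)\le E(V,B_R)$ for all $R$ and all $V\in W+H_0^1(B_R)$. Such a function
is subharmonic, by comparison with $W-t\phi$ for $\phi\ge0$. It is harmonic off
$\partial\{W>0\}$, by comparison with harmonic replacements in small balls.

\begin{lemma}\label{compact}
Suppose that $w(x_j)\ge0$, $r_j\to0$, and $w_j=w_{x_j,r_j}\to W$ locally
uniformly. Then $W$ is a global minimizer, and
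$\chi_{\{w_j>0\}}\to\chi_{\{W>0\}}$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $V\in W+H_0^1(B_R)$, extended by $W$ outside $B_R$. By truncation we may
assume that $V$ is bounded in $B_R$. Take $R'>R$ and
$\eta\in C_0^\infty(B_{R'})$ with $0\le\eta\le1$ and $\eta=1$ on $B_R$. The
function $V_j=V+(1-\eta)(w_j-W)$ equals $V$ in $B_R$. In $B_{R'}\setminus B_R$
it equals $\eta W+(1-\eta)w_j$, so $|\nabla V_j|\le L+o(1)$ there. Apply Lemma
\ref{almost} to $V_j$ in $B_{R'}$, let $j\to\infty$, and then let
$R'\downarrow R$. We obtain
\[
\limsup E(w_j,B_R)\le E(V,B_R).
\]
Both terms of $E$ are lower semicontinuous, so $W$ is a global minimizer. Taking
$V=W$, we see that each term converges. In particular
$|\{w_j>0\}\cap B_R|\to|\{W>0\}\cap B_R|$. Since $\chi_{\{w_j>0\}}\to1$ on
$\{W>0\}$, the $L^1$ convergence follows.
\end{proof}

The first inequality below is the nondegeneracy asserted in Theorem \ref{T2}.

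\begin{lemma}\label{nondeg}
There are $c,r_0>0$ such that, if $0<d(x)\le r_0$, then
\begin{equation}\label{step}
w(x)\ge c\,d(x)\qquad\text{and}\qquad
\max_{\overline B_{d(x)}(x)}w\ge w(x)+c\,d(x).
\end{equation}
Moreover,
\begin{equation}\label{growth}
\max_{\overline B_r(x)}w\ge cr/4\qquad\text{for }x\in F,\ 0<r\le r_0 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{step} is false, there are $x_j$ with $r_j=d(x_j)\to0$ such that
$w_{x_j,r_j}$ converges to a function $W$ with $W(0)=0$ or
$W(0)=\max_{\overline B_1}W$. By \eqref{scaled}, $W$ is harmonic in $B_1$. It is
nonnegative there and vanishes at a point of $\partial B_1$. The strong maximum
principle gives $W\equiv0$ in $B_1$. But $w_{x_j,r_j}>0$ in $B_1$, which
contradicts Lemma \ref{compact}.

For \eqref{growth} we use Caffarelli's chain argument \cite{CS}. Start from
$x_0\in B_{r/4}(x)$ with $w(x_0)>0$. As long as $x_k\in B_{r/2}(x)$, we have
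$d(x_k)<r/2$, and we choose $x_{k+1}$ with $|x_{k+1}-x_k|\le d(x_k)$ and
$w(x_{k+1})\ge w(x_k)+c\,d(x_k)$. Since $d(x_k)\ge w(x_0)/L$ and $w$ is bounded,
the process stops. Its last point $x_m$ lies in $B_r(x)\setminus B_{r/2}(x)$,
and $w(x_m)\ge c|x_m-x_0|\ge cr/4$.
\end{proof}

By \eqref{growth}, if $x_j\in F$ and $r_j\to0$, then every limit $W$ of
$w_{x_j,r_j}$ satisfies $0\in\partial\{W>0\}$.

\section{The free boundary condition}\label{s:fbc}

A \emph{blow-up of $V$ at $x$} is a locally uniform limit of $V_{x,r_j}$ with
$r_j\to0$. Blow-ups exist whenever $V$ is Lipschitz and $V(x)=0$. Below,
homogeneous means homogeneous of degree one. We first recall Weiss's argument
\cite{We}.

\begin{lemma}\label{weiss}
Let $V=w$ and $x\in F$, or let $V$ be a global minimizer with $V(x)=0$. Then
every blow-up of $V$ at $x$ is homogeneous.
\end{lemma}

\begin{proof}
Take $x=0$ and write $V_r=V_{0,r}$. Let $Z_r$ be the homogeneous function equal
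to $V_r$ on $\partial B_1$. The function
$\Psi(r)=E(V_r,B_1)-\frac12\int_{\partial B_1}V_r^2$ is bounded and locally
Lipschitz. With $\nabla_\theta$ denoting the tangential gradient, for almost
every $r$ we have
\begin{align*}
r\Psi'(r)&=-NE(V_r,B_1)+\int_{\partial B_1}\Big[\frac12|\nabla V_r|^2
+\chi_{\{V_r>0\}}-V_r\,(y\cdot\nabla V_r-V_r)\Big],\\
NE(Z_r,B_1)&=\int_{\partial B_1}\Big[\frac12|\nabla_\theta V_r|^2+\frac12V_r^2
+\chi_{\{V_r>0\}}\Big].
\end{align*}
By Lemma \ref{almost} or by minimality, $E(V_r,B_1)\le E(Z_r,B_1)+Cr^2$ for
small $r$. Subtracting the two identities, we obtain
\[
r\Psi'(r)\ge\frac12\int_{\partial B_1}(y\cdot\nabla V_r-V_r)^2-Cr^2 .
\]
Thus $(y\cdot\nabla V-V)^2|y|^{-N-2}$ is integrable near $0$. By scaling,
$y\cdot\nabla V_r-V_r\to0$ in $L^2_{\rm loc}$ as $r\to0$, so every blow-up $W$
satisfies $y\cdot\nabla W=W$.
\end{proof}

\begin{lemma}\label{half}
Let $W$ be a homogeneous global minimizer that is positive somewhere. If $W$ is
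harmonic and does not change sign in $\{y\cdot e>0\}$, $|e|=1$, then $W$ is a
two-plane solution with $\nu=\pm e$. If $W$ depends on only two variables, it is
again a two-plane solution.
\end{lemma}

\begin{proof}
Take $e=e_N$, write $\rho=|y|$, and let $0\le\eta\in C_0^\infty(0,\infty)$. The
Laplacian of $(y_N)_\pm\eta(\rho)$ is the sum of $\eta$ times surface measure on
$\{y_N=0\}$ and the function $(y_N)_\pm\rho^{-N-1}(\rho^{N+1}\eta')'$. In polar
coordinates, the integral of $W$ against this function is a multiple of
$\int_0^\infty(\rho^{N+1}\eta')'d\rho=0$. So the nonnegative measure $\Delta W$
satisfies
\[
\int(y_N)_\pm\,\eta\;d(\Delta W)=\int_{\{y_N=0\}}W\eta .
\]
With the plus sign the left side vanishes. As $W$ does not change sign on
$\{y_N=0\}$, it is zero there. The identity with the minus sign now shows that
$W$ is harmonic in $\{y_N<0\}$. By odd reflection and homogeneity, $W$ is linear
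on each half-space. Reversing the axis if necessary, we have
$W=\alpha(y_N)_+-\beta(y_N)_-$ with $\alpha>0$.

If $\beta<0$, then $W>0$ almost everywhere, and harmonic replacement in $B_1$
lowers $E$. So $\beta\ge0$. Stationarity of $E$ under the domain variation
$\phi\,e_N$ reads
\[
\int_{\{y_N>0\}}\Big(1-\frac{\alpha^2}2\Big)\partial_N\phi
-\int_{\{y_N<0\}}\frac{\beta^2}2\,\partial_N\phi=0,
\]
that is, $\alpha^2-\beta^2=2$.

In two variables, $W=\rho\,g(\theta)$ with $g''+g=0$ where $g>0$. Hence $g$ is
positive on an interval of length $\pi$, and the first part applies.
\end{proof}

Suppose that $x_0\in F$ has a tangent ball $B$ as in Theorem \ref{T2}. By
\eqref{scaled}, a blow-up of $w$ at $x_0$ is harmonic and of one sign in a
half-space. The preceding lemmas give the following.
\begin{equation}\label{tangent}
\parbox{0.8\textwidth}{Every blow-up of $w$ at $x_0$ is a two-plane solution
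with $\nu$ normal to $\partial B$ at $x_0$.}
\end{equation}

We now check that $w$ is a viscosity solution in the sense of
\cite[Section 2]{DFS}, with the constant $1$ there replaced by $2$. The
comparison functions $v$ in that definition have a $C^2$ free boundary and are
$C^2$ up to it from both sides. At a free boundary point $x_0$,
\[
v(x_0+y)=a\,(y\cdot n)_+-b\,(y\cdot n)_-+o(|y|),\qquad a>0,\quad b\ge0,\quad|n|=1 .
\]
Besides the interior equation, one must show that $v$ cannot touch $w$ at $x_0$
from below if $a^2-b^2>2$, or from above if $a^2-b^2<2$. In either case $x_0$
would be a point of $F$ with a tangent ball normal to $n$. By \eqref{tangent}, a
blow-up of $w$ at $x_0$ is a two-plane solution, and the ordering forces
$\nu=n$. Touching from below gives $\alpha\ge a$ and $\beta\le b$, so
$a^2-b^2\le2$. Touching from above gives the reverse inequalities. Thus $w$ and
its rescalings are viscosity solutions, and we may use the following result.

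\begin{proposition}[De Silva, Ferrari, and Salsa {\cite[Theorem 1.1]{DFS}}]
\label{flat}
There is $\delta=\delta(N,L)\in(0,1)$ with the following property. Let $V$ be an
$L$-Lipschitz viscosity solution in $B_1$ of $\Delta V=f$ off $\partial\{V>0\}$
and $\alpha^2-\beta^2=2$ on $\partial\{V>0\}$, where $f$ is continuous and
$|f|\le1$. If $V\le0$ where $y_N\le-\delta$ and $V>0$ where $y_N>\delta$, then
$\partial\{V>0\}$ is a $C^{1,\gamma}$ hypersurface in $B_{1/2}$ for some
$\gamma>0$.
\end{proposition}

Call $x\in F$ \emph{regular} if $F$ is a $C^{1,\gamma}$ hypersurface near $x$ for
some $\gamma>0$. The remaining points of $F$ form a compact set $\Sigma$.

\begin{lemma}\label{eps}
If $x_j\in F$, $r_j\to0$, and $w_j=w_{x_j,r_j}$ converges locally uniformly to a
two-plane solution $U$, then $x_j$ is regular for large $j$.
\end{lemma}

\begin{proof}
Take $\nu=e_N$ and $j$ large. By uniform convergence, $w_j>0$ in
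$B_1\cap\{y_N>\delta\}$. The set $S=B_1\cap\{y_N\le-\delta\}$ contains no free
boundary point of $w_j$. Otherwise, by \eqref{growth}, $w_j$ would reach
$c\delta/4$ within distance $\delta$ of $S$, where $U\le0$. As $S$ is connected,
either $w_j\le0$ on $S$ or $w_j>0$ on $S$. Lemma \ref{compact} excludes the
second case, so Proposition \ref{flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Only \eqref{expansion} remains. Near a regular point $x_0$, the function $w$ is
$C^{1,\gamma}$ up to $F$ from each side \cite[Section 8.11]{GT}. Hence
$w_{x_0,r}$ converges as $r\to0$ to a function that is linear on each side of
the tangent plane. By Lemma \ref{half} the limit is a two-plane solution. Thus
\eqref{expansion} holds at every regular point, with $\nu$ the normal to $F$
pointing into the plasma. A point with a tangent ball is regular by
\eqref{tangent} and Lemma \ref{eps}.
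\end{proof}

\section{Proof of partial regularity}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{T3}]
We have just seen that the free boundary condition holds classically on
$F\setminus\Sigma$. Higher regularity there is proved in the appendix. We
estimate $\Sigma$ by Federer's dimension reduction, as in \cite{We}.

Let $\cS$ be the set of locally uniform limits of $w_{x_j,r_j}$ with
$x_j\in\Sigma$ and $r_j\to0$. It consists of $L$-Lipschitz global minimizers $W$
with $0\in\partial\{W>0\}$. It is closed under the dilations $W\mapsto W_{0,r}$
and, by a diagonal argument, under locally uniform limits. By Lemma \ref{eps} it
contains no two-plane solution. By Lemma \ref{half}, therefore,
\begin{equation}\label{no2}
\text{no homogeneous member of $\cS$ depends on only two variables.}
\end{equation}
Put $\Sigma_w=\Sigma$, and $\Sigma_W=\{y:W(y+\cdot)\in\cS\}$ for $W\in\cS$. These
sets are closed. Let $V=w$ or $V\in\cS$, let $y\in\Sigma_V$, and let
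$W=\lim V_{y,r_j}$ be a blow-up. Then $W\in\cS$, and $W$ is homogeneous by Lemma
\ref{weiss}. We need three further facts.

(i) If $y+r_jz_j\in\Sigma_V$ and $z_j\to z$, then $z\in\Sigma_W$. Indeed,
$V_{y+r_jz_j,r_j}\to W(z+\cdot)$.

(ii) If $V$ is homogeneous, then $W$ is constant in the direction $y$. This is
the limit of the identity $V_{y,r}(z+ty)=(1+rt)V_{y,r}(z/(1+rt))$. Also, $W$ is
constant in every direction in which $V$ is.

(iii) For $s>0$ and $\cH^s$-almost every $y\in\Sigma_V$, some blow-up $W$ at $y$
has $\cH^s(\Sigma_W)>0$. Indeed, at almost every $y$ there are $r_j\to0$ such
that the sets $K_j=\overline B_1\cap r_j^{-1}(\Sigma_V-y)$ have Hausdorff
content $\cH^s_\infty(K_j)$ bounded below \cite[Theorem 3.6]{Si}. Pass to a
subsequence defining $W$. By (i), any open cover of $\Sigma_W\cap\overline B_1$
covers $K_j$ for large $j$.

If $N=2$, then \eqref{no2} shows that $\Sigma$ is empty. If $N=3$ and distinct
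points $x_j\in\Sigma$ tend to $x$, blow up at $x$ with $r_j=|x_j-x|$. By (i) we
get a homogeneous $W\in\cS$ with a unit vector in $\Sigma_W$. By (ii), a blow-up
at that vector contradicts \eqref{no2}. So $\Sigma$ is finite.

Now let $N\ge3$ and suppose that $\cH^s(\Sigma)>0$ for some $s>N-3$. By (iii)
there is a homogeneous $W\in\cS$ with $\cH^s(\Sigma_W)>0$. If $W$ is constant
along a subspace of dimension $k\le N-3$, that subspace is $\cH^s$-null, so we
can apply (iii) at a point outside it. By (ii) we get another such $W$, constant
along a subspace of dimension $k+1$. Starting from $k=0$ we reach $k=N-2$,
contradicting \eqref{no2}. Hence $\dim\Sigma\le N-3$.

Finally, the measure $\mu$ in \eqref{mu} is supported in the compact set $F$, so
it is finite. By the divergence theorem, on $F\setminus\Sigma$ it equals
$(\alpha-\beta)\cH^{N-1}$, and $\alpha-\beta=2/(\alpha+\beta)\ge1/L$. Since
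$\cH^{N-1}(\Sigma)=0$, we conclude that $\cH^{N-1}(F)\le L\mu(F)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Jerison and Savin \cite[Corollary 1.2]{JS} showed that the free boundary of a
minimizer of $E$ is smooth if $N\le4$, and smooth off a closed set of dimension
at most $N-5$ otherwise. If $W\in\cS$ and $y\in\Sigma_W$, then
$\partial\{W>0\}$ is not smooth at $y$. For otherwise Lemma \ref{half} would
make a blow-up at $y$ a two-plane solution in $\cS$. Since $0\in\Sigma_W$, the
sets $\cS$ and $\Sigma$ are empty when $N\le4$. When $N\ge5$ and $s>N-5$, we
have $\cH^s(\Sigma_W)=0$ for all $W\in\cS$, and (iii) gives $\cH^s(\Sigma)=0$.
\end{proof}

\section{Appendix: smoothness at regular points}

We use the partial hodograph transform, as in \cite{KNS}. Because $t_+^{p-1}$
need not be smooth at $t=0$, we differentiate only in tangential directions.

Let $0$ be a regular point with $\nu=e_N$. By the Hopf lemma, which holds in
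$C^{1,\gamma}$ domains, either $\beta>0$ at $0$, or $w\equiv0$ near $0$ outside
the plasma. Let $\mathcal U=B_\rho$ in the first case and
$\mathcal U=B_\rho\cap\{y_N\ge0\}$ in the second, with $\rho$ small. The map
$x\mapsto y=(x',w(x))$ has a Lipschitz inverse $y\mapsto(y',\psi(y))$ on
$\mathcal U$. The function $\psi$ is \emph{piecewise} $C^{1,\gamma}$, meaning
$C^{1,\gamma}$ up to $\{y_N=0\}$ on each half of $\mathcal U$. Moreover
$\partial_N\psi$ is bounded below by a positive constant, and $F$ is locally the
graph of $\psi(\cdot,0)$.

By mollification, \eqref{variational} holds for compactly supported Lipschitz
$\Phi$. Take $\Phi=\zeta(x',w(x))e_N$ near $0$, with
$\zeta\in C_0^\infty(B_\rho)$. In the second case we may cut $\Phi$ off on the
side where $w\equiv0$, since the integrand vanishes there. With
$Q(t)=\chi_{\{t>0\}}-t_+^p/p$, the integrand is
\[
\partial_Nw\,\Big[\Big(Q(w)-\frac12|\nabla w|^2\Big)\partial_N\zeta
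-\nabla'w\cdot\nabla'\zeta\Big].
\]
Since $dy=\partial_Nw\,dx$ and $\nabla w=(-\nabla'\psi,1)/\partial_N\psi$, we
obtain
\[
\int_{\mathcal U}\big[\nabla H(\nabla\psi)+Q(y_N)e_N\big]\cdot\nabla\zeta\,dy=0,
\qquad H(\xi)=\frac{1+|\xi'|^2}{2\xi_N}.
\]
On $\{\xi_N>0\}$ the function $H$ is smooth and has positive definite Hessian.

A difference quotient in a $y'$ direction removes the term $Q(y_N)e_N$. So the
tangential difference quotients $v$ of $\psi$ satisfy
\begin{equation}\label{linear}
\int_{\mathcal U}(a\nabla v+f)\cdot\nabla\zeta\,dy=0
\end{equation}
on a smaller ball, with $f=0$ and with $a$ uniformly elliptic and uniformly
piecewise $C^\gamma$. We use the Schauder estimate for a flat interface: for
small $\gamma$, the interior piecewise $C^{1,\gamma}$ norm of a solution of
\eqref{linear} is controlled by $\sup|v|$ and the piecewise $C^\gamma$ norms of
$a$ and $f$ (see \cite[Theorem 1.1]{LV}; the half-ball case reduces to the full
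ball by even reflection). It follows that the first tangential derivatives of
$\psi$ are piecewise $C^{1,\gamma}$.

Suppose that this is true of the tangential derivatives of order at most $k$.
Those of order $k$ solve \eqref{linear} with $a=D^2H(\nabla\psi)$, and with $f$
a smooth function of the gradients of the tangential derivatives of order less
than $k$. Their tangential difference quotients therefore solve \eqref{linear}
with data bounded in piecewise $C^\gamma$, which gives the statement for $k+1$.
Hence $\psi(\cdot,0)$ is $C^\infty$, and so is $F$ near $0$.

The regularity of $u$ stated in Theorem \ref{T3} now follows from the boundary
Schauder estimates for $\Delta w=0$ and $-\Delta w=w^{p-1}$, with $w=0$ on $F$.
Indeed, $t^{p-1}$ is smooth on $[0,\infty)$ if $p$ is an integer, and locally of
class $C^{p-1}$ otherwise.

\end{document}
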